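\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{times,amsthm,amsmath,amssymb,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\begin{frontmatter}

\title{Stationary Markov Equilibria of the Ramsey Growth Model\\ under General Discount Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of smooth stationary Markov equilibria for the deterministic Ramsey growth model with a general discount function $h$. A necessary condition of Karp and of Ekeland and Lazrak leaves a continuum of candidate steady states. The candidates were known to be realized when $h$ is a combination of two exponentials, in which case the nonlocal equilibrium equation reduces to ordinary differential equations. We show that the condition is sufficient for general $h$, apart from at most one value of the marginal product of capital. The proof differentiates in the reference time, as Lei and Pun did for nonlocal parabolic equations, and solves the resulting Volterra equation at an irregular singular point. Under decreasing impatience, which includes hyperbolic discounting, the attracting steady states are exactly the stocks $\bar k$ with $1/\int_0^\infty h<f'(\bar k)<-h'(0)$, where $f$ is the production function. For each of them, the equilibrium exists and is unique on the whole of $(0,\bar k]$. We also construct an equilibrium that grows to the golden rule $f'(k^*)=1/\int_0^\infty h$, and give conditions under which it Pareto dominates all of the former at every state.
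\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}
This paper concerns the existence and multiplicity of solutions $(v,b)$ to the nonlocal first-order equation
\begin{equation}\label{eq:main}
\left\{
\begin{array}{l}
v_t(t,k)+b(k)v_k(t,k)+h(t)U\big(k,b(k)\big)=0,\\[3pt]
U_a\big(k,b(k)\big)+v_k(0,k)=0,\qquad v(\infty,k)=0,\qquad t\ge0,\quad k\in I\subset\mathbb R.
\end{array}
\right.
\end{equation}
Here $h$ is a discount function, $U(k,a)$ is the utility of holding capital $k$ and investing at rate $a$, and $b$ is an investment rule. The number $v(t,k)$ is the value of the path issued from $k$, as judged by a planner who lived $t$ units of time earlier. The equation is nonlocal because $b$ is determined by the highest derivative $v_k$ on the line $t=0$, where the planner who judges is also the one who acts. There is no diffusion and no terminal date.

\paragraph{\textbf{Organization of this paper}}
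Subsection \ref{sec:model} states the problem, and Subsection \ref{sec:known} reviews what is known about it. Subsections \ref{sec:insights} and \ref{sec:contrib} describe the method and the results. Section \ref{sec:linear} introduces a memory kernel and weighted spaces, and solves a linear model equation. Section \ref{sec:nonlinear} constructs equilibria near a steady state for a general discount function. Section \ref{sec:ramsey} treats the Ramsey model with decreasing impatience in the large. Section \ref{sec:conclusion} concludes.

\subsection{Non-Constant Discounting, Equilibrium, and Indeterminacy}\label{sec:model}
The following assumptions are in force throughout.
\begin{itemize}
\item[(H)] $h\in C^2([0,\infty))$ is nonnegative, nonincreasing and integrable, $h(0)=1$, and $h''$ is bounded.
\item[(U)] $U\in C^\infty(\mathcal O)$ and $U_{aa}<0$, where $\mathcal O\subset\mathbb R^2$ is open and each set $\{a:(k,a)\in\mathcal O\}$ is an interval.
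\end{itemize}
The Ramsey model is the case $U(k,a)=u(f(k)-a)$, where $c=f(k)-a$ is consumption. Unless $h$ is exponential, successive planners disagree, and one looks for a rule that none of them wishes to change \cite{Strotz}. We use the notion of Ekeland and Lazrak \cite{EL06,EL08}.

\begin{definition}\label{def:eq}
A \emph{strategy} on an open interval $I$ is a function $b\in C^1(I)$ such that, for every $k\in I$, the solution $X(\cdot,k)$ of $\dot X=b(X)$, $X(0)=k$, remains in $I$ for all $t\geq0$ and $(X,\dot X)$ remains in a compact subset of $\mathcal O$. Its value is
\[
V(k)=\int_0^\infty h(t)\,U\big(X(t,k),\dot X(t,k)\big)\,dt .
\]
The strategy is an \emph{equilibrium} if $V$ is differentiable and $b(k)$ maximizes $a\mapsto U(k,a)+aV'(k)$, that is,
\begin{equation}\label{eq:foc}
V'(k)=-U_a\big(k,b(k)\big),\qquad k\in I.
\end{equation}
A zero $\bar k\in I$ of $b$ is a \emph{steady state}. It is \emph{attracting} if all nearby paths converge to it.
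\end{definition}

A planner who invests at rate $a$ for a short time $\varepsilon$, while her successors follow $b$, gains $\varepsilon[U(k,a)-U(k,b)+(a-b)V'(k)]$ to first order. Condition \eqref{eq:foc} says that this gain is never positive. Replacing $h$ by $h(t+\cdot)$ in the formula for $V$ gives the function $v(t,\cdot)$ of \eqref{eq:main}.

Write $\hat g(\lambda)=\int_0^\infty e^{-\lambda t}g(t)\,dt$, and set
\begin{equation}\label{eq:rho}
\rho(\lambda)=\frac1{\hat h(\lambda)}-\lambda\quad(\lambda\ge0),\qquad r_*=\rho(0)=\Big(\int_0^\infty h\Big)^{-1},\qquad r_0=-h'(0).
\end{equation}
If an equilibrium of the Ramsey model converges to $\bar k$ at the exponential rate $\lambda$, then
\begin{equation}\label{eq:candidate}
f'(\bar k)=\rho(\lambda).
\end{equation}
This necessary condition goes back to Karp \cite{Karp} and to Ekeland and Lazrak \cite{EL06}. For exponential $h$, the function $\rho$ is constant and \eqref{eq:candidate} is the modified golden rule. Otherwise \eqref{eq:candidate} is one equation in the two unknowns $(\bar k,\lambda)$, and it leaves an interval of candidates. We ask whether equilibria exist for a general $h$, and which candidates they realize.

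\subsection{Scope of the Existing Results}\label{sec:known}
Ekeland and Lazrak \cite{EL06} describe existence and uniqueness for the equilibrium equation as open in the general case. Karp \cite{Karp} computes and ranks the candidate steady states, taking differentiable equilibria as given. Existence was proved in \cite{EL08,EL10} when $h$ is a combination of two exponentials; see also \cite{Ekeland}. In that case $v(t,\cdot)$ is spanned by two functions of $k$. The nonlocal term disappears, and the center manifold theorem produces solutions near the steady state. These papers are the closest earlier work. Cao and Werning \cite{CW} construct global, possibly discontinuous, equilibria of a savings problem with a Poisson form of present bias, again through two ordinary differential equations.

Such a reduction is not available for the hyperbolic discount functions $(1+\alpha t)^{-\nu}$ of \cite{LP,Weitzman}. The other results known to us need a special structure or a different model. Barro \cite{Barro} finds linear rules in a competitive economy with logarithmic utility, and Peng and Wei \cite{PW} treat linear-quadratic problems on a finite horizon. Krusell and Smith \cite{KS} obtain a continuum of steady states in discrete time by means of step functions. The existence theories in \cite{Yong,LeiPun,LeiPun2,WYZZ} are for diffusions and use the smoothing effect of the noise. To the best of our knowledge, the sufficiency of \eqref{eq:candidate} has remained open for general discount functions, including the hyperbolic ones.

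\subsection{Insights into the Stationary Equilibrium Equation}\label{sec:insights}
The natural iteration computes $V$ from $b$ and then a new $b$ from \eqref{eq:foc}. It is not a contraction, because the new rule depends on the derivative of the old one. Lei and Pun \cite{LeiPun} met a related obstruction for nonlocal parabolic equations. Their idea is to couple the unknown with its derivative in the reference time, which trades the highest-order nonlocal term for a Volterra integral. They then estimate a linear problem and close a contraction with frozen coefficients. We borrow this idea. Their contraction relies on ellipticity and on a short horizon, and both have to be replaced here.
\begin{enumerate}[label=(\alph*)]
\item The derivative in the reference time is expressed through $V$ alone. With the kernel $\kappa$ of Lemma \ref{lem:kernel}, and when $\kappa$ is integrable,
\[
v_t(0,k)=-r_0V(k)+\int_0^\infty\kappa(t)V\big(X(t,k)\big)\,dt .
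\]
This leads to an Euler equation whose nonlocal term is of lower order.
\item We seek the coordinate $x$ in which the equilibrium flow is $x\mapsto e^{-\lambda t}x$, as in the parameterization method \cite{CFL}. The nonlocal term becomes a fixed linear Volterra operator. It is small on functions that vanish to high order at $x=0$, and this replaces the short horizon.
\item The local part of the equation has an irregular singular point at $x=0$. It can be inverted when $f'(\bar k)\ne r_0$, and this replaces ellipticity. As in the classical theory \cite{Wasow}, we first need a formal solution, which exists if $\rho(m\lambda)\neq\rho(\lambda)$ for all integers $m\ge2$. These conditions hold automatically when $\lambda$ is the \emph{largest} root of \eqref{eq:candidate}.
\end{enumerate}

\subsection{Main Contributions}\label{sec:contrib}
There are three results. First, under (H) and (U) alone, every candidate with $\lambda>0$ and $f'(\bar k)\ne r_0$ is the steady state of a $C^\infty$ equilibrium (Theorem \ref{thm:local}). Indeterminacy therefore occurs for every non-exponential discount function. Second, under decreasing impatience the attracting steady states are exactly those with $r_*<f'(\bar k)<r_0$, and the equilibrium is global and unique below each of them (Theorem \ref{thm:global}). Third, there is an equilibrium that grows to the endpoint $f'(k^*)=r_*$ (Theorem \ref{thm:golden}). For a class that includes hyperbolic discounting with isoelastic utility and relative risk aversion at least one, these equilibria are Pareto ranked at every state, and the last one is the best (Theorem \ref{thm:rank}).

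\section{Nonlocal Linear Equations at a Steady State}\label{sec:linear}
This section contains the linear tools.

\subsection{Preliminaries: The Memory Kernel and Weighted Spaces}
We use the notation
\[
(g_1*g_2)(t)=\int_0^tg_1(t-s)g_2(s)\,ds,\qquad (g\star\varphi)(s)=\int_0^\infty g(t)\varphi(s+t)\,dt .
\]
By Fubini's theorem, $g_1\star(g_2\star\varphi)=(g_1*g_2)\star\varphi$ whenever the integrals converge absolutely. \emph{Decreasing impatience} means the following.
\begin{itemize}
\item[(D)] $h$ is positive and not exponential, and the discount rate $-h'/h$ is nonincreasing.
\end{itemize}

\begin{lemma}\label{lem:kernel}
There is a unique continuous function $\kappa$ on $[0,\infty)$ with
\begin{equation}\label{eq:kappa}
h'+r_0h=\kappa*h .
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item For every $\lambda>0$, we have $\kappa(t)=O(e^{\lambda t})$ and $\rho(\lambda)=r_0-\hat\kappa(\lambda)$. Hence $\rho(\infty)=r_0$, and $\rho$ is constant only if $h$ is exponential.
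\item Under (D), $\kappa\ge0$ and $\int_0^\infty\kappa=r_0-r_*>0$. Hence $\rho$ increases strictly from $r_*$ to $r_0$.
\item If (D) holds and $h$ is completely monotone, then $\kappa$ is nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:kappa} vanish at $0$, so it is equivalent to the Volterra equation
\begin{equation}\label{eq:kappa2}
h''+r_0h'=\kappa+\kappa*h',
\end{equation}
which has a unique continuous solution. The left side is bounded, since $h$ and $h''$ are. For the norm $\sup_te^{-\lambda t}|\kappa(t)|$, convolution with $h'$ has norm at most $\int_0^\infty|h'|e^{-\lambda t}dt<1$. This gives the growth bound. The Laplace transform of \eqref{eq:kappa} gives $\rho=r_0-\hat\kappa$. If $\rho$ is constant, then $\hat\kappa=0$, so $\kappa=0$ and $h'=-r_0h$.

For (ii) we use the continuous form of an argument of Kaluza \cite{Kaluza}. Let $d=-h'/h$. Adding $d(t)$ times \eqref{eq:kappa} to \eqref{eq:kappa2} yields
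\[
\kappa(t)=-h(t)d'(t)+\int_0^t\kappa(t-s)\,h(s)\big(d(s)-d(t)\big)\,ds .
\]
The source and the kernel are nonnegative, so $\kappa\ge0$ by Picard iteration. Moreover $\kappa\not\equiv0$. Letting $\lambda\downarrow0$ in (i) gives its integral.

In case (iii), $\hat h$ is a Stieltjes function. By \cite[Theorem 7.3]{SSV}, its reciprocal has the form $a_0+a_1\lambda+\int_0^\infty(1-e^{-\lambda t})m(t)\,dt$ with $a_0,a_1\ge0$ and $m$ completely monotone. By (i) and (ii), $1/\hat h(\lambda)=r_*+\lambda+\int_0^\infty(1-e^{-\lambda t})\kappa(t)\,dt$. Such a representation is unique, so $\kappa=m$.
\end{proof}

\begin{lemma}\label{lem:resolvent}
Let $\ell\in C([0,\infty))$ and $w\in C^1([0,\infty))$. Suppose that both decay exponentially, or that both are bounded and $\kappa$ is integrable. Then $w=h\star\ell$ if and only if
\begin{equation}\label{eq:resolvent}
\ell+\dot w=r_0w-\kappa\star w .
\end{equation}
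\end{lemma}

\begin{proof}
If $w=h\star\ell$, then $\dot w=-\ell-h'\star\ell$, and \eqref{eq:kappa} gives \eqref{eq:resolvent}. Conversely, apply $h\star$ to \eqref{eq:resolvent}. The right side becomes $-h'\star w$ by \eqref{eq:kappa}. After an integration by parts, the left side becomes $h\star\ell-w-h'\star w$.
\end{proof}

Let $J$ be one of the intervals $[0,\delta]$ and $[-\delta,0]$, where $0<\delta\le1$, and let $x_J=\pm\delta$ be its nonzero endpoint. For real $n>0$, define the Banach space
\[
\Theta^n(J)=\Big\{z\in C(J):\ \|z\|_n:=\sup_{x\ne0}|x|^{-n}|z(x)|<\infty\Big\}.
\]
Note that $\|z\|_n\le\delta^\alpha\|z\|_{n+\alpha}$ for $\alpha>0$. Given $\lambda>0$, let
\begin{equation}\label{eq:K}
\mathcal Kz(x)=\int_0^\infty\kappa(t)e^{-\lambda t}z(e^{-\lambda t}x)\,dt,\qquad
\kappa_n=\int_0^\infty|\kappa(t)|e^{-(n+1)\lambda t}\,dt .
\end{equation}
Then $\|\mathcal Kz\|_n\le\kappa_n\|z\|_n$, and $\kappa_n\downarrow0$ as $n\to\infty$.

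\subsection{Well-Posedness of the Linear Equation}
Fix real numbers $\beta\ne0$ and $\theta\neq0$, and consider
\begin{equation}\label{eq:linear}
\mathcal Lz:=\beta z-\theta x^2z'-\mathcal Kz=F\qquad\text{on }J\setminus\{0\}.
\end{equation}
Solutions are understood to be $C^1$ away from $0$. We call $J$ \emph{free} if $\beta\theta x_J>0$, and \emph{rigid} otherwise.

\begin{theorem}\label{thm:linear}
Suppose that $\kappa_n<|\beta|$. There are $\delta_n,C_n>0$ such that the following holds for $\delta\le\delta_n$ and $F\in\Theta^n(J)$. If $J$ is rigid, \eqref{eq:linear} has a unique solution in $\Theta^n(J)$. If $J$ is free, it has, for each $\zeta\in\mathbb R$, a unique solution in $\Theta^n(J)$ with $z(x_J)=\zeta$. With $\zeta=0$ in the rigid case,
\begin{equation}\label{eq:estimate}
\|z\|_n\le C_n\big(\|F\|_n+\delta^{-n}|\zeta|\big).
\end{equation}
\end{theorem}

\begin{proof}
The reflection $x\mapsto-x$ only changes the sign of $\theta$, so we may take $J=[0,\delta]$. Put $\gamma=\beta/\theta$. Let $x_0=0$ if $\gamma<0$, and $x_0=\delta$ if $\gamma>0$. The solutions of $\beta z-\theta x^2z'=F$ on $(0,\delta]$ are $\mathcal GF+Ce^{-\gamma/x}$, where
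\[
\mathcal GF(x)=\frac1\beta\int_x^{x_0}\frac{\gamma}{\xi^2}\,e^{\gamma/\xi-\gamma/x}F(\xi)\,d\xi .
\]
If $\gamma<0$, then $\beta\mathcal GF(x)$ is an average of $F$ over $(0,x)$. Thus $\|\mathcal GF\|_n\le|\beta|^{-1}\|F\|_n$, and a bounded solution must have $C=0$.

If $\gamma>0$ and $n\delta<\gamma$, we integrate the inequality
\[
-\frac{d}{d\xi}\big(\xi^ne^{\gamma/\xi}\big)\ge\Big(1-\frac{n\delta}{\gamma}\Big)\frac\gamma{\xi^2}\,\xi^ne^{\gamma/\xi}>0
\]
over $(x,\delta)$ and get $\|\mathcal GF\|_n\le|\beta|^{-1}(1-n\delta/\gamma)^{-1}\|F\|_n$. The same inequality shows that $\|e^{\gamma/\delta-\gamma/x}\|_n=\delta^{-n}$.

In both cases the problem is equivalent to $z=\zeta e^{\gamma/\delta-\gamma/x}+\mathcal GF+\mathcal G\mathcal Kz$. For small $\delta$, the norm of $\mathcal G\mathcal K$ is at most $(1+\kappa_n/|\beta|)/2<1$, and the result follows.
\end{proof}

\begin{corollary}\label{cor:improve}
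Let $\kappa_n<|\beta|$ and $m>n$. If $z\in\Theta^n(J)$ and $\mathcal Lz\in\Theta^m(J)$, then $z\in\Theta^m(J)$.
\end{corollary}

\begin{proof}
The value $\mathcal Kz(x)$ depends only on $z$ between $0$ and $x$, so we may shrink $J$ until $\delta\le\min(\delta_n,\delta_m)$. Theorem \ref{thm:linear} gives a solution in $\Theta^m(J)$ with the same right side and, if $J$ is free, the same value at $x_J$. It equals $z$ by uniqueness in $\Theta^n(J)$.
\end{proof}

\section{The Nonlinear Equilibrium Equation}\label{sec:nonlinear}
Along a nonconstant path $k(s)=X(s,k_0)$ of a strategy, we write
\[
\ell=U(k,\dot k),\qquad p=-U_a(k,\dot k),\qquad q=p\dot k,\qquad w=V(k).
\]
The flow property gives $w=h\star\ell$. We first relate \eqref{eq:foc} to an Euler equation with memory.

\begin{lemma}\label{lem:euler}
\begin{enumerate}[label=(\roman*)]
\item If $b$ is an equilibrium and $\kappa$ is integrable, then $\dot w=q$ and
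\begin{align}
\ell+q&=r_0w-\kappa\star w,\label{eq:E1}\\
(U_k+\dot p)\,\dot k&=r_0q-\kappa\star q.\label{eq:E2}
\end{align}
\item Conversely, suppose that \eqref{eq:E2} holds along a path for which $\dot k$ decays exponentially, and let $\bar k=k(\infty)$. Then \eqref{eq:foc} holds at $k(s)$ for all $s>0$, and $w(\infty)=U(\bar k,0)/r_*$. Here $\kappa$ need not be integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
Along any path, $\frac d{ds}(\ell+q)=(U_k+\dot p)\dot k$, because the terms in $\ddot k$ cancel. In (i), condition \eqref{eq:foc} gives $\dot w=q$, Lemma \ref{lem:resolvent} gives \eqref{eq:E1}, and differentiation gives \eqref{eq:E2}.

In (ii), the functions $\tilde\ell=\ell-U(\bar k,0)$ and $\tilde w(s)=-\int_s^\infty q$ decay exponentially. Integrating \eqref{eq:E2} over $(s,\infty)$ shows that they satisfy \eqref{eq:resolvent}. Hence $\tilde w=h\star\tilde\ell=w-U(\bar k,0)/r_*$. Thus $\dot w=p\dot k$, which is \eqref{eq:foc} since $\dot k\ne0$.
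\end{proof}

Next we rewrite \eqref{eq:E2} near a point $(\bar k,0)\in\mathcal O$ such that
\begin{equation}\label{eq:base}
\bar p:=-U_a(\bar k,0)\ne0,\qquad\text{and we put}\qquad \bar r:=U_k(\bar k,0)/\bar p .
\end{equation}
In the Ramsey model, $\bar r=f'(\bar k)$. Suppose that $\bar r=\rho(\lambda)\ne r_0$ for some $\lambda>0$, and define $\mathcal L$ with
\[
\beta=r_0-\bar r=\hat\kappa(\lambda),\qquad\theta=-\lambda^2U_{aa}(\bar k,0)/\bar p .
\]
The map $a\mapsto q=-aU_a(k,a)$ is invertible near $(\bar k,0)$. Therefore $P=\log(p/\bar p)$ and $R=U_k/p$ are smooth functions of $(k,q)$, and $\lambda^2\bar pP_q(\bar k,0)=\theta$. We look for paths of the form
\begin{equation}\label{eq:ansatz}
k=\bar k+\eta(x),\qquad q=-\lambda\bar p\,x\,\big(1+z(x)\big),\qquad \dot x=-\lambda x,\qquad\eta(0)=z(0)=0 .
\end{equation}
The relation $\dot k=q/p$ becomes
\begin{equation}\label{eq:eta}
\eta'=(1+z)e^{-P},\qquad\eta(0)=0 .
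\end{equation}
Given $z$, this is an ordinary differential equation, whose solution we denote by $\eta[z]$.

Since $\kappa\star q=-\lambda\bar px(\beta+\mathcal Kz)$, equation \eqref{eq:E2} reads
\[
(1+z)\Big(r_0-R+\lambda x\frac{dP}{dx}\Big)=\beta+\mathcal Kz,\qquad
\frac{dP}{dx}=P_k(1+z)e^{-P}-\lambda\bar pP_q(1+z+xz').
\]
Equivalently, $Ax^2z'=\beta z-\mathcal Kz+G$, where
\[
A=\lambda^2\bar pP_q(1+z),\qquad G=(1+z)\big[\bar r-R+\lambda x(1+z)(P_ke^{-P}-\lambda\bar pP_q)\big]
\]
are smooth functions of $(x,\eta,z)$, with $A(0,0,0)=\theta$ and $G(0,0,z)=0$. Multiplying by $\theta/A$, we find that \eqref{eq:E2} is equivalent to
\begin{equation}\label{eq:system}
\mathcal Lz=\mathcal N[z]:=N\big(x,\eta[z],z,\mathcal Kz\big),\qquad
N(x,\eta,z,y)=\Big(1-\frac\theta A\Big)(\beta z-y)-\frac{\theta G}A .
\end{equation}
The function $N$ is smooth near the origin, and $N$, $N_z$ and $N_y$ vanish there.

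\begin{lemma}\label{lem:N}
Let $0<\alpha\le1$ and $\Lambda>0$. There is $C>0$ such that, for all small $\delta$, all $n>0$, and all $z,\tilde z$ with $\|z\|_\alpha,\|\tilde z\|_\alpha\le\Lambda$,
\[
\|\mathcal N[z]-\mathcal N[\tilde z]\|_{n+\alpha}\le C\|z-\tilde z\|_n .
\]
\end{lemma}

\begin{proof}
For small $\delta$, the solutions of \eqref{eq:eta} exist on $J$ and satisfy $|\eta|\le2|x|$. By Gronwall's inequality, $|\eta[z]-\eta[\tilde z]|\le C|x|^{n+1}\|z-\tilde z\|_n$. All arguments of $N$ are $O(|x|^\alpha)$, so $N_z$ and $N_y$ are $O(|x|^\alpha)$ on the segment that joins them. The mean value theorem and \eqref{eq:K} complete the proof.
\end{proof}

We can now state the main local result. Part (i) is the known condition \eqref{eq:candidate}, which we prove for completeness.

\begin{theorem}\label{thm:local}
Assume (H), (U) and \eqref{eq:base}.
\begin{enumerate}[label=(\roman*)]
\item If $\bar k$ is an attracting steady state of an equilibrium $b$, then $\bar r=\rho(\lambda)$ with $\lambda=-b'(\bar k)\ge0$.
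\item Conversely, suppose that $\bar r\in\rho((0,\infty))$ and $\bar r\ne r_0$. Let $\lambda$ be the largest root of $\rho(\lambda)=\bar r$. Then there is a $C^\infty$ equilibrium on a neighborhood of $\bar k$ with $b(\bar k)=0$ and $b'(\bar k)=-\lambda$. In fact there is a continuum of them, with distinct germs at $\bar k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\textbf{Necessity}) For $k$ near $\bar k$ we have $|X(t,k)-\bar k|\le|k-\bar k|$, and $X_k(t,\bar k)=e^{-\lambda t}$. Dominated convergence in the difference quotient of $V$ gives $V'(\bar k)=\hat h(\lambda)(U_k(\bar k,0)+\lambda\bar p)$. Since $V'(\bar k)=\bar p$, this proves (i).

\medskip\noindent(\textbf{Approximate solutions}) In (ii), the largest root exists because $\rho$ is continuous and $\rho(\infty)=r_0\neq\bar r$. For integers $m\ge1$,
\[
\mathcal Lx^m=d_mx^m-m\theta x^{m+1},\qquad d_m=\beta-\hat\kappa\big((m+1)\lambda\big)=\rho\big((m+1)\lambda\big)-\bar r ,
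\]
and $d_m\ne0$ by the choice of $\lambda$. If $Z$ is a polynomial with $Z(0)=0$, then $\mathcal R[Z]:=\mathcal LZ-\mathcal N[Z]$ is smooth near $0$. Put $Z_0=0$, so that $\mathcal R[Z_0]=O(x)$. If $\mathcal R[Z_{m-1}]=e_mx^m+O(x^{m+1})$, put $Z_m=Z_{m-1}-e_mx^m/d_m$. By Lemma \ref{lem:N} with $\alpha=1$, this changes $\mathcal N$ by $O(x^{m+1})$. Hence $\mathcal R[Z_m]=O(x^{m+1})$ for every $m$.

\medskip\noindent(\textbf{Existence}) Fix an integer $n\ge1$ with $\kappa_n<|\beta|$. One of the two intervals $J$ is rigid and the other is free. On each of them we seek $z=Z_n+\omega$, with $\|\omega\|_n\le1$ and
\[
\mathcal L\omega=\mathcal N[Z_n+\omega]-\mathcal N[Z_n]-\mathcal R[Z_n].
\]
On the free interval we also require $\omega(x_J)=\zeta$, where $|\zeta|\le\delta^n/(2C_n)$. By Lemma \ref{lem:N}, on the unit ball of $\Theta^n(J)$ the right side has norm and Lipschitz constant at most $C\delta$. For small $\delta$, Theorem \ref{thm:linear} therefore turns the equation into a contraction of this ball. We obtain a continuous solution $z$ of \eqref{eq:system} on $[-\delta,\delta]$.

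\medskip\noindent(\textbf{Smoothness}) Let $\omega_m=z-Z_m$. Near $0$,
\begin{equation}\label{eq:omega}
\mathcal L\omega_m=\mathcal N[z]-\mathcal N[Z_m]-\mathcal R[Z_m].
\end{equation}
Suppose that $m\ge n$ and $\omega_m=O(x^m)$. Then $\omega_{m+1}=O(x^m)$, so $\mathcal L\omega_{m+1}=O(x^{m+1})$ by Lemma \ref{lem:N}, and $\omega_{m+1}=O(x^{m+1})$ by Corollary \ref{cor:improve}. It follows that $\omega_m=O(x^m)$ for all $m$.

For $m>j$, let $\mathcal F^j_m$ be the space of germs at $0$ of $C^j$ functions $\varphi$ with $\varphi^{(i)}=O(x^{m-i})$ for $0\le i\le j$. It is stable under multiplication by $C^j$ functions, under $\mathcal K$, and under integration from $0$. We claim that, for every $j$, we have $z\in C^j([-\delta,\delta])$ and $\omega_m\in\mathcal F^j_m$ for all $m>j$. The case $j=0$ was just proved.

Assume the claim for $j$. By \eqref{eq:system}, $z$ is $C^{j+1}$ away from $0$. The difference $\eta[z]-\eta[Z_m]$ solves a linear differential equation with a $C^j$ coefficient and a source in $\mathcal F^j_m$, so it lies in $\mathcal F_m^j$. By the integral form of the mean value theorem, so does the right side of \eqref{eq:omega}. Hence $x^2\omega_m'\in\mathcal F^j_m$, which gives $\omega_m^{(j+1)}=O(x^{m-j-2})$ for $x\neq0$. We apply this with $m+1$ in place of $m$. Since $\omega_m-\omega_{m+1}$ is a multiple of $x^{m+1}$, we get $\omega_m^{(j+1)}=O(x^{m-j-1})$. For $m>j+1$ this tends to zero at the origin, so $\omega_m$ is $C^{j+1}$ there. The claim follows for $j+1$.

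\medskip\noindent(\textbf{Verification}) The function $\eta=\eta[z]$ is smooth, with $\eta'>0$ and $\eta'(0)=1$. Define $b(\bar k+\eta(x))=-\lambda x\eta'(x)$ for $|x|<\delta$. This is a smooth strategy with $b'(\bar k)=-\lambda$. Its nonconstant paths are given by \eqref{eq:ansatz} and satisfy \eqref{eq:E2}. By Lemma \ref{lem:euler}(ii), condition \eqref{eq:foc} holds for $k\ne\bar k$, and $V$ is continuous at $\bar k$. Hence \eqref{eq:foc} also holds at $\bar k$.

Finally, two solutions of \eqref{eq:system} that agree near $0$ agree on $[-\delta,\delta]$, by Gronwall's inequality. Different values of $\zeta$ thus give different germs of $z$. The germ of $b$ determines that of $z$, because $\eta^{-1}(k-\bar k)=\lim_{t\to\infty}e^{\lambda t}(X(t,k)-\bar k)$. So the germs of $b$ are different too.
\end{proof}

\begin{remark}[\textbf{Indeterminacy for every non-exponential discount function}]
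If $h$ is not exponential, then $\rho((0,\infty))$ is a nondegenerate interval by Lemma \ref{lem:kernel}(i). It lies in $(0,\infty)$, since $\lambda\hat h(\lambda)<1$. A Ramsey model with a positive production function that satisfies the Inada conditions therefore has a continuum of attracting equilibrium steady states. No monotonicity of the discount rate is needed.
\end{remark}

\section{Equilibrium Growth under Decreasing Impatience}\label{sec:ramsey}
In this section we assume (D) and the following.
\begin{itemize}
\item[(R)] $U(k,a)=u(f(k)-a)$ for $k>0$ and $a<f(k)$, where $u,f\in C^\infty((0,\infty))$, $u'>0>u''$, $u'(0+)=\infty$, $f''<0$ and $f(0+)\ge0$. Moreover, $f'(k^*)=r_*$ for some $k^*>0$.
\end{itemize}
Then $f$ is positive and increasing on $(0,k^*]$. Along a path we have $p=u'(c)$, and \eqref{eq:E2} becomes
\begin{equation}\label{eq:ramsey}
\dot k=f(k)-c,\qquad\frac{\dot p}p=r_0-f'(k)-\frac{\kappa\star q}q,\qquad q=u'(c)\big(f(k)-c\big).
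\end{equation}

As in \cite{CW}, it is useful to compare $V(k)$ with the value $u(f(k))/r_*$ of keeping capital constant. Where $f(k)>0$, define
\begin{gather*}
\Delta(k)=r_*V(k)-u(f(k)),\qquad S(k)=\int_0^\infty\kappa(t)\big[V(X(t,k))-V(k)\big]\,dt,\\
D(k,a)=u(f(k)-a)+a\,u'(f(k)-a)-u(f(k)).
\end{gather*}
We have $D(k,0)=0$ and $D_a=-au''(f(k)-a)$. Thus $D\ge0$, and $D$ is strictly increasing in $a\ge0$. For an equilibrium, \eqref{eq:E1} and \eqref{eq:foc} give
\begin{equation}\label{eq:Delta}
\Delta(k)=D\big(k,b(k)\big)+S(k),\qquad\Delta'(k)=r_*u'(c)-f'(k)\,u'(f(k)).
\end{equation}

Suppose that the path from $k$ increases to some $\bar k\le k^*$, with $\dot k\to0$. Since $V'>0$, we then have $S(k)>0$ and $r_*V(k)\le u(f(k^*))$. Concavity of $u$ gives $D+u(f)\ge u(f/2)+u'(c)f/2$. Therefore
\begin{equation}\label{eq:bounds}
0\le D\big(k,b(k)\big)<\Delta(k),\qquad u'(f(k))\le u'(c)\le\frac{2\big[u(f(k^*))-u(f(k)/2)\big]}{f(k)} .
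\end{equation}
In particular, $c$ stays away from $0$ as long as $k$ does.

\subsection{Global existence and uniqueness below the steady state}
We shall use the following case of a theorem of Lau and Rao \cite{LauRao}: \emph{if $\pi$ is a probability density on $(0,\infty)$, and $\varphi\ge0$ is continuous with $\varphi=\pi\star\varphi$ on $[0,\infty)$, then $\varphi$ is constant.}

\begin{theorem}\label{thm:global}
Assume (H), (D) and (R). A stock $\bar k$ is an attracting steady state of some equilibrium if and only if
\begin{equation}\label{eq:interval}
r_*<f'(\bar k)<r_0 .
\end{equation}
In this case there is a $C^\infty$ equilibrium $b_{\bar k}$ on an interval $(0,\bar k+\varepsilon)$, with $\varepsilon>0$, all of whose paths converge to $\bar k$. Its consumption rule satisfies $(f-b_{\bar k})'>0$. Every equilibrium on an interval $I$ that has $\bar k$ as an attracting steady state coincides with $b_{\bar k}$ on $I\cap(0,\bar k]$.
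\end{theorem}

\begin{proof}
(\textbf{Necessity}) Theorem \ref{thm:local}(i) and Lemma \ref{lem:kernel}(ii) give $r_*\le f'(\bar k)<r_0$. Suppose that $\bar k=k^*$, and let $k>k^*$ be close to it, so that $b(k)<0$. If $L>0$ is a local Lipschitz constant of $b$, then $k-X(t,k)\ge|b(k)|(1-e^{-Lt})/L$. Hence $-S(k)\ge c_1|b(k)|$ for some $c_1>0$. Also $\Delta(k^*)=0$, and $\Delta'\ge r_*(u'(c)-u'(f))\ge-C|b|$ because $f'\le r_*$. By \eqref{eq:Delta},
\[
c_1|b(k)|\le D\big(k,b(k)\big)-\Delta(k)\le C\,b(k)^2+C\int_{k^*}^k|b| .
\]
The quadratic term can be absorbed on the left. Gronwall's inequality then gives $b=0$ just above $k^*$, a contradiction.

\medskip\noindent(\textbf{Global existence}) Assume \eqref{eq:interval}. Theorem \ref{thm:local}(ii) gives a local equilibrium, and we take one of its paths below $\bar k$. The term $(\kappa\star q)(s)$ involves only times later than $s$. Read backward in time, \eqref{eq:ramsey} is thus a Volterra integro-differential system for $(k,c)$, which is locally Lipschitz in the region $k>0$, $0<c<f(k)$. The path has a unique maximal extension in this region, defined on an interval $(s_-,\infty)$. Let $k_-=k(s_-+)$.

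The extension is smooth by induction, because all derivatives of $q$ decay at $+\infty$ and so $\kappa\star q$ is as smooth as $q$. By Lemma \ref{lem:euler}(ii), it extends the equilibrium to $(k_-,\bar k+\varepsilon)$. We show that $k_->0$ is impossible. Under this hypothesis, \eqref{eq:bounds} keeps $c$ in a compact subset of $(0,\infty)$.

Suppose first that $s_->-\infty$. The function $\log p-r_0s$ is monotone by \eqref{eq:ramsey}, so $c$ has a limit at $s_-$. By maximality this limit is $f(k_-)$. Thus $\dot k$ and $q$ tend to $0$, while $\kappa\star q$ has a positive limit. Then \eqref{eq:ramsey} gives $\dot c\to+\infty$, so $\ddot k=f'(k)\dot k-\dot c<0$ near $s_-$. This is incompatible with $\dot k>0$ and $\dot k(s_-+)=0$.

Suppose next that $s_-=-\infty$. Since $V'$ is bounded, $V$ has a finite limit at $k_-$. By dominated convergence, $S(k(s))\to0$ as $s\to-\infty$. As $\dot k$ is integrable, it tends to $0$ along a sequence, so \eqref{eq:Delta} gives $\Delta(k_-+)=0$. By \eqref{eq:bounds}, $b(k_-+)=0$. Hence
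\[
\Delta'(k_-+)=u'(f(k_-))\big(r_*-f'(k_-)\big)<0,
\]
which contradicts $\Delta>0$. We conclude that $k_-=0$.

\medskip\noindent(\textbf{Monotonicity}) At $\bar k$ we have $(f-b)'=f'(\bar k)+\lambda>0$. This covers $[\bar k,\bar k+\varepsilon)$ if $\varepsilon$ is small. It also shows that, along the path below $\bar k$, the function $m=u'(c)\dot c$ is positive for large $s$ and decays exponentially. From $q=\dot w=h\star m$ and \eqref{eq:kappa},
\begin{equation}\label{eq:m}
r_0q-\kappa\star q=-h'\star m,\qquad\frac{\dot p}p=-f'(k)-\frac{h'\star m}{h\star m}.
\end{equation}
Suppose that $m$ vanishes somewhere, and let $s_0$ be its last zero. Then $\dot p(s_0)=0$. Using $\frac d{ds}(g\star m)=-g(0)m-g'\star m$, we find at $s_0$ that
\[
\frac d{ds}\frac{\dot p}p=-f''(k)\dot k+\frac{(h''\star m)(h\star m)-(h'\star m)^2}{(h\star m)^2}>0 .
\]
Here we used $(h')^2\le hh''$ and the Cauchy--Schwarz inequality. So $\dot p>0$, and hence $m<0$, just after $s_0$. This is a contradiction.

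\medskip\noindent(\textbf{Uniqueness}) Let $b$ be any equilibrium for which $\bar k$ is attracting, and take a path $k(s)\uparrow\bar k$. By Theorem \ref{thm:local}(i), $-b'(\bar k)$ is the unique root $\lambda$ of $\rho(\lambda)=f'(\bar k)$. Put $\psi=e^{\lambda s}q>0$. Since $\dot q/q=\dot p/p+b'(k)\to-\lambda$, we have $\log\psi=o(s)$. Likewise $\bar k-k=e^{-\lambda s+o(s)}$ and $\dot p=O(\bar k-k)$.

The function $\pi(t)=\beta^{-1}\kappa(t)e^{-\lambda t}$ is a probability density, and \eqref{eq:ramsey} gives
\[
\psi-\pi\star\psi=\beta^{-1}\Big(f'(k)-f'(\bar k)+\frac{\dot p}p\Big)\psi=:g=O(e^{-\lambda s/2}).
\]
The operator $\pi\star$ is a strict contraction for the norm $\sup_{s\ge0}e^{\lambda s/2}|g(s)|$. So there is a continuous $\psi_1=O(e^{-\lambda s/2})$ with $\psi_1-\pi\star\psi_1=g$. The Lau--Rao theorem, applied to $\psi-\psi_1+\sup|\psi_1|$, shows that $\psi=C_0+O(e^{-\lambda s/2})$ for a constant $C_0$. Since $\log\psi=o(s)$, we have $C_0>0$.

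With $x=-C_0e^{-\lambda s}/(\lambda\bar p)$ and $\tilde z=\psi/C_0-1$, the path has the form \eqref{eq:ansatz}. Thus $\tilde z\in\Theta^{1/2}([-\delta,0])$ solves \eqref{eq:system}. The interval $[-\delta,0]$ is rigid because $\beta,\theta>0$, and $\kappa_{1/2}=\hat\kappa(3\lambda/2)<\beta$. Let $z$ be the solution that defines $b_{\bar k}$. Theorem \ref{thm:linear} and Lemma \ref{lem:N}, with $n=\alpha=1/2$, give
\[
\|z-\tilde z\|_{1/2}\le C\delta^{1/2}\|z-\tilde z\|_{1/2},
\]
with $C$ independent of small $\delta$. Hence $b=b_{\bar k}$ just below $\bar k$. By backward uniqueness for \eqref{eq:ramsey}, they agree on the largest interval $(k_1,\bar k)\subset I$ on which $b>0$. If $k_1\in I$, then $0=b(k_1)=b_{\bar k}(k_1)>0$, which is absurd. So $k_1=\inf I$.
\end{proof}

For the hyperbolic discount function $h(t)=(1+\alpha t)^{-\nu}$, with $\alpha>0$ and $\nu>1$, condition \eqref{eq:interval} reads $\alpha(\nu-1)<f'(\bar k)<\alpha\nu$.

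\begin{remark}[\textbf{No global analogue above the steady state}]
Let $u=\log$, and suppose that an equilibrium path decreases from $k\le k^*$ to the steady state $\bar k$. Then $-1<q<0$, so $\Delta\ge S\ge-\int_0^\infty t\kappa(t)\,dt$. Also $\Delta'\le(r_*-f')/f$ and $\Delta(\bar k)=0$. Hence
\[
\int_{\bar k}^k\frac{f'-r_*}{f}\le\int_0^\infty t\kappa(t)\,dt .
\]
The right side is finite if, for instance, $h$ is a mixture of two exponentials. For $f(k)=k^\mu$ and $k=k^*$, the left side equals $\frac\mu{1-\mu}\int_{r_*}^{\bar r}(r-r_*)r^{-2}dr$. It tends to infinity as $\mu\uparrow1$ with $\bar r=f'(\bar k)$ fixed. In general, therefore, no equilibrium attracts all of $(0,\infty)$ to a given $\bar k$.
\end{remark}

\subsection{The golden rule and the Pareto ranking}
Karp \cite{Karp} and Ekeland and Lazrak \cite{EL08} argue for the highest steady state, on grounds of welfare and of local renegotiation. The supremum $k^*$ is excluded by \eqref{eq:interval}, but we show that it is reached from below. A \emph{growth equilibrium with limit} $\bar k\le k^*$ is an equilibrium on $(0,\bar k)$ with $b>0$ and $b(\bar k-)=0$. We write $V_{\bar k}$ for the value of $b_{\bar k}$.

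\begin{theorem}\label{thm:golden}
Assume (H), (D) and (R). There is a growth equilibrium $b^*$ with limit $k^*$. For every $\bar k$ satisfying \eqref{eq:interval}, its value $V^*$ is strictly larger than $V_{\bar k}$ near $\bar k$.
\end{theorem}

\begin{proof}
(\textbf{Compactness}) Take $\bar k_n\uparrow k^*$ satisfying \eqref{eq:interval}, and mark the quantities attached to $b_n=b_{\bar k_n}$ by the index $n$. Since $0\le-h'\le r_0h$ and $m>0$, equations \eqref{eq:E2} and \eqref{eq:m} give $0\le\frac d{ds}(\ell+q)\le r_0q$. This means that
\[
0\le\frac d{dk}\Big[D\big(k,b_n(k)\big)+u(f(k))\Big]\le r_0u'(c_n)\qquad\text{on }(0,\bar k_n).
\]
By \eqref{eq:bounds}, the functions $D(k,b_n(k))$ are bounded and equi-Lipschitz on compact subsets of $(0,k^*)$. As $D$ is strictly increasing in $a\geq 0$, a subsequence of $b_n$ converges locally uniformly to a continuous function $b^*$ with $0\le b^*<f$. Correspondingly,
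\[
V_n(k)\to V^*(k):=\frac{u(f(k^*))}{r_*}-\int_k^{k^*}u'(f-b^*).
\]
Put $\Delta^*=r_*V^*-u(f)$. Then $0\le D(k,b^*(k))\le\Delta^*(k)$ and $\Delta^*(k^*-)=0$, so $b^*(k^*-)=0$.

\medskip\noindent(\textbf{Positivity}) Suppose that $b^*(k)=0$ for some $k<k^*$. We have $b_n'\le f'\le L:=f'(k)$ on $[k,\bar k_n]$. Hence $X_n(t,k)-k\le te^{Lt}b_n(k)\to0$, and $S_n(k)\to0$ by dominated convergence. By \eqref{eq:Delta}, $\Delta^*(k)=0$. But $(\Delta^*)'(k)=u'(f(k))(r_*-f'(k))<0$, which contradicts $\Delta^*\ge0$. So $b^*>0$.

\medskip\noindent(\textbf{Passage to the limit}) Choose $t_0>0$ with $\int_{t_0}^\infty\kappa>0$. For $k^*/2\le k<\bar k_n$, relations \eqref{eq:Delta} and \eqref{eq:bounds} give, with constants independent of $n$,
\[
X_n(t_0,k)-k\le CS_n(k)\le C\Delta_n(k)\le C\int_k^{k^*}(f'-r_*)\,u'(f)\le C'(k^*-k)^2 .
\]
Near $k^*$, a path thus needs a time of at least $t_0$ to halve its distance to $k^*$. For fixed $(t,k)$, the points $X_n(t,k)$ therefore stay away from $k^*$. Since $\int_k^{X_n(t,k)}1/b_n=t$, they converge to the flow $X(t,k)$ of $b^*$, which exists in $(0,k^*)$ for all $t\ge0$. By dominated convergence, $V^*$ is the value of $b^*$, and \eqref{eq:Delta} holds in the limit. Condition \eqref{eq:foc} holds by the definition of $V^*$.

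It remains to check that $b^*\in C^1$. Along a path, $S=\kappa\star w-(r_0-r_*)w$ is $C^1$ in $s$, because $\dot w=q$ is bounded and continuous. Hence $S$ is $C^1$ in $k$. Since $D_a>0$ for $a>0$, the implicit function theorem applies to $D(k,b^*)=\Delta^*-S$.

Finally, $r_*\big(V^*(\bar k)-V_{\bar k}(\bar k)\big)=\Delta^*(\bar k)>0$ by \eqref{eq:bounds}.
\end{proof}

The comparison becomes global under two further conditions. They hold for hyperbolic discounting and for mixtures of exponentials, together with isoelastic utility whose relative risk aversion is at least one.

\begin{theorem}\label{thm:rank}
Assume (H), (D) and (R). Suppose also that $h$ is completely monotone and that $\mathcal T=(u')^2/|u''|$ is nonincreasing. Let $\bar k_1$ satisfy \eqref{eq:interval}, and let $V_2$ be the value of any growth equilibrium with limit $\bar k_2\in(\bar k_1,k^*]$. Then $V_{\bar k_1}<V_2$ on $(0,\bar k_1]$. Moreover, $b^*$ is the only growth equilibrium with limit $k^*$.
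\end{theorem}

\begin{proof}
Let $V_1$ be the restriction of $V_{\bar k_1}$ to $(0,\bar k_1]$, and put $\bar w_1=V_1(\bar k_1)$. By \eqref{eq:bounds}, $V_2(\bar k_1)>\bar w_1$. If $V_2(0+)\ge\bar w_1$, the first assertion is clear, so assume otherwise.

For $i=1,2$, we regard $k_i$, $c_i$ and $q_i$ as functions of $w=V_i(k)$. Let $\phi_i(t,w)$ be the flow of $\dot w=q_i(w)$. Equation \eqref{eq:E1} reads
\begin{equation}\label{eq:rank1}
u(c_i)+q_i=r_0w-\int_0^\infty\kappa(t)\phi_i(t,w)\,dt .
\end{equation}
The derivative of the right side in $w$ is $\varrho_i:=r_0-(\kappa\star q_i)/q_i$, where $\star$ is taken along the path. By Lemma \ref{lem:kernel}(iii), $-d\kappa$ is a nonnegative measure, and $\kappa(\infty)=0$. An integration by parts and \eqref{eq:ramsey} give
\begin{equation}\label{eq:rank2}
\varrho_i=r_0-\frac1{q_i}\int_0^\infty\big(\phi_i(t,w)-w\big)\big(-d\kappa(t)\big),\qquad
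\frac{dq_i}{dw}=\varrho_i-\frac{\mathcal T(c_i)\big(f'(k_i)-\varrho_i\big)}{q_i}.
\end{equation}
Moreover $f'(k_1)>\varrho_1$, because consumption increases along the first path.

\medskip\noindent(\textbf{Comparison of speeds}) We claim that $q_2>q_1$ on the common range of $V_1$ and $V_2$. This holds near $\bar w_1$, where $q_1$ tends to zero. If the claim fails, let $w_0<\bar w_1$ be the largest point at which $q_1=q_2$. Then $\phi_2(t,w_0)>\phi_1(t,w_0)$ for $t>0$. At $w_0$ we get $c_2<c_1$ from \eqref{eq:rank1}, and $\varrho_2\le\varrho_1$ from \eqref{eq:rank2}. Since $f(k_i)=c_i+q_i/u'(c_i)$, we also get $k_2<k_1$. Therefore
\[
\mathcal T(c_2)\big(f'(k_2)-\varrho_2\big)>\mathcal T(c_1)\big(f'(k_1)-\varrho_1\big),
\]
and $dq_2/dw<dq_1/dw$ at $w_0$. This contradicts $q_2>q_1$ to the right of $w_0$, and the claim is proved. By \eqref{eq:rank1}, on the common range we now have
\begin{equation}\label{eq:rank3}
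q_2>q_1,\qquad u(c_2)+q_2<u(c_1)+q_1,\qquad c_2<c_1 .
\end{equation}

\medskip\noindent(\textbf{Ranking}) Suppose that $V_1(k)=V_2(k)$ for some $k<\bar k_1$. The middle inequality in \eqref{eq:rank3} says that $D(k,b_2(k))<D(k,b_1(k))$, so $b_2(k)<b_1(k)$. As $q=b\,u'(f-b)$ increases with $b\geq0$, this gives $q_2<q_1$, a contradiction. Since $V_1<V_2$ at $\bar k_1$, the inequality holds on all of $(0,\bar k_1]$.

\medskip\noindent(\textbf{Uniqueness}) Let $\bar k_2=k^*$, and apply the above to the sequence $b_n$ that defines $b^*$. In the limit, $V_2\ge V^*$, and $c_2(w)\le c^*(w)$ for $w$ in the range of $V_2$. Both values tend to $w^*=u(f(k^*))/r_*$ at $k^*$. Hence
\[
k^*-V_2^{-1}(w)=\int_w^{w^*}\frac1{u'(c_2)}\le\int_w^{w^*}\frac1{u'(c^*)}=k^*-(V^*)^{-1}(w).
\]
This means that $V_2\le V^*$. So $V_2=V^*$, and $b_2=b^*$ by \eqref{eq:foc}.
\end{proof}

\section{Conclusions}\label{sec:conclusion}
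Differentiation in the reference time turns the stationary equilibrium equation into an Euler equation with memory. Near a steady state, this equation can be solved by a contraction among functions that vanish to high order. As a result, the necessary condition of Karp, Ekeland and Lazrak is also sufficient for general discount functions, with at most one exceptional value. Under decreasing impatience there is no exception, and each attracting steady state determines the equilibrium at all lower stocks of capital.

Three questions are not settled here. The first is the exceptional value $\bar r=r_0$ when $h$ is not exponential and $\rho$ attains $r_0$. The second is the global ranking without the extra conditions of Theorem \ref{thm:rank}. The third is the case of several capital goods.

\end{document}
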